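\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Turning point and stability of the principal branch]
{The turning point and the stability of the principal branch of a nonlinear long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape and the stability of the principal branch of a long-wave convection equation, at all amplitudes and for all values of its coefficients. The branch that Benguria and Depassier bounded by a variational principle has exactly one turning point when it starts backwards, and none otherwise. The linearized operator is not self-adjoint, but its spectrum is real and simple and has at most one unstable eigenvalue. Stability is decided by the slope of the branch of zero average solutions, and holds above an explicit amplitude. All steady states with more than one cell are unstable.
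\end{abstract}

\section{Introduction}

When the heat flux across a fluid layer is fixed, convection sets in on a horizontal scale much longer than the depth. Its evolution is then described by a single fourth order equation \cite{CP,GS,DS}. Equations of the same family govern Marangoni convection and directional solidification \cite{Kn,SBR}. The onset is often subcritical, and one would like to know how the branch continues at finite amplitude and which of its solutions are stable.

Benguria and Depassier \cite{BD} characterized the principal branch by a variational principle. Their lower bounds show that a subcritical branch must turn back. They do not say how many times it turns, and stability at large amplitude was inferred only from the direction of the branch. The stability results known to us are weakly nonlinear \cite{Kn,SS} or concern special cases. In the Boussinesq case, Chapman and Proctor \cite{CP} found that each roll is unstable to longer ones. For the Sivashinsky equation, which has no cubic term, the steady states were counted in \cite{NP} and shown to be unstable in \cite{NC}. Large amplitude solutions of that equation and of the Riley--Davis equation were studied in \cite{SBR}. When all the nonlinear terms are present we know of no Lyapunov functional. The exchange of stability theorem \cite{CR} then controls one eigenvalue near a fold, but it does not exclude oscillatory instabilities.

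Here we settle both questions, with no restriction on the amplitude or on the coefficients. Section 2 sets up the problem. In Section 3 we count the turning points of the branch of \cite{BD}. In Section 4 we show that the spectrum along it is real and obtain an exact stability criterion. In Section 5 we prove that all other nonconstant steady states are unstable.

\section{Formulation of the problem}

In the scaled variables of \cite{BD} the equation is
\be
\phi_t+J_x=0,\qquad J=r\phi_x+\phi_{xxx}-\phi_x^3+A\phi_x\phi_{xx}+B\phi\phi_x,
\label{pde}
\ee
on $0<x<1$, with $\phi_x=\phi_{xxx}=0$ at both ends. The average $\overline\phi$ is conserved, and steady states satisfy $J=0$. The equation is invariant under
\[
x\to1-x,\qquad (\phi,A,B)\to(-\phi,-A,-B),\qquad (\phi,r)\to(\phi+C,r-BC).
\]

The principal branch $r(m)$ consists of the steady states with $\phi(0)=0$, $\phi(1)=m$ and $\phi_x>0$ in $(0,1)$. These are the mirror images of the solutions in \cite{BD}. Shifting such a state to zero average changes $r$ into
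\[
R(m)=r(m)+B\overline\phi .
\]
The map $\phi(x)\to m-\phi(1-x)$ shows that
\be
r_{-A,-B}(m)=r_{A,B}(m)+Bm,\qquad R_{-A,-B}(m)=R_{A,B}(m).
\label{sym}
\ee

As in \cite{DS,BD}, we take $z=\phi$ as independent variable and set $p=\phi_x$, $u=p^2$. Primes denote derivatives in $z$ and dots denote derivatives in $m$. The steady problem becomes
\be
\Lambda u\equiv u''+Au'-2u=-2(r+Bz),\qquad u(0)=u(m)=0,
\label{lin}
\ee
\be
T(r,m)\equiv\int_0^m u^{-1/2}\,dz=1 .
\label{time}
\ee
The kernel of $\Lambda$ is spanned by $e^{(-a\pm b)z}$, where $a=A/2$ and $b=\sqrt{a^2+2}$.

Write $u=rF+BW$, where $\Lambda F=-2$, $\Lambda W=-2z$, and both functions vanish at $0$ and $m$. By the maximum principle $0<F<1$ and $0<W<mF$ in $(0,m)$, and the zeros of $F$ are simple. We need $u$ to be positive with simple zeros, that is, $r>\max(-BW/F)$. On this range $T_r<0$. Moreover $T\to0$ as $r\to\infty$, and $T\to\infty$ at the lower limit, where $u$ acquires a double zero. Hence each $m>0$ gives exactly one solution, and it depends analytically on $m$.

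The scaling $u=m^2g(z/m)$ extends this analytic dependence to $m=0$. The expansion given in \cite{BD} is equivalent to
\begin{eqnarray}
r&=&\pi^2-\frac{B}{2}m+O(m^2),\label{rsmall}\\
R&=&\pi^2+\frac{m^2}{96\pi^2}\left[18\pi^4-(B-\pi^2A)(B+2\pi^2A)\right]+O(m^3).
\label{Rsmall}
\end{eqnarray}

Let $r_0=(\int_0^mF^{-1/2}dz)^2>m^2$ be the branch for $B=0$. By (\ref{time}), $u/F$ equals $r_0$ at some point, so
\be
r\ \mbox{lies between}\ r_0\ \mbox{and}\ r_0-Bm .
\label{bounds}
\ee
Now $F=1-c_+e^{(b-a)z}-c_-e^{-(a+b)z}$ with $c_\pm>0$. Thus $F$ is concave, and $F(m\xi)\to1$ for $0<\xi<1$ as $m\to\infty$. Dominated convergence gives $r_0/m^2\to1$, and therefore $r/m^2\to1$ and $R/m^2\to1$. (The coefficient $3.18$ of $m^2$ in the analytical bound of \cite{BD} comes from an omitted cube; it should be about $0.89$.)

\section{The turning point of the branch}

\subsection{Reduction to an oscillator}

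Define
\[
h=b^{-1}e^{-az}\sinh bz,\qquad k=e^{Az}h,\qquad c=b\coth bz,\qquad \zeta=r+Bz .
\]
Then $\Lambda h=0$, $h'/h=c-a$ and $k'/k=c+a$. For fixed $r$, the solutions of $\Lambda u=-2\zeta$ with $u(0)=0$ and $u'(0)=s^2$ are $u=h\,(s^2-V)$. Here $V$ is analytic, $V(0)=0$, and $\omega=hV'/2$ satisfies
\be
\omega'+(a+c)\omega=\zeta,\qquad \omega=\frac1k\int_0^zk\zeta\,dz .
\label{omega}
\ee

We introduce $\theta=\int_0^zh^{-1/2}dz$. Since $z_{\theta\theta}=h'/2$, the inverse function $z(\theta)$ is even and analytic. Along a solution $\theta_x^2=s^2-V$, so that
\be
\theta_{xx}+f(\theta)=0,\qquad \theta(0)=0,\qquad\theta_x(0)=s,
\label{osc}
\ee
where $f=V_\theta/2=h^{-1/2}\omega$ is odd and does not depend on $s$.

Let $\cT(s)$ be the first zero of $\theta_x$. On the branch $\cT=1$, and $f(\theta(1))>0$ because $u'(m)<0$. The amplitude, given by $V(m)=s^2$, therefore increases with $s$. Since $T_r<0$, it follows that $\dot r$ has the sign of $\cT_s$. Where both vanish, $\ddot r$ has the sign of $\cT_{ss}$.

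\subsection{Convexity of the restoring force}

Set
\[
q=\frac{a+3c}{2},\qquad \Delta=q(a+c)-q'=3c^2+2ac+\frac{a^2-3b^2}{2}.
\]
Since $c>b>|a|$ and $c'=b^2-c^2<0$, both are positive. From (\ref{omega}),
\[
f_\theta=\zeta-q\omega,\qquad h^{-1/2}f_{\theta\theta}=\Delta\omega+B-q\zeta .
\]
Thus $f_{\theta\theta}$ has the sign of
\[
Z=k\omega+k\,\frac{B-q\zeta}{\Delta},
\]
which tends to zero as $z\to0$. One more derivative removes $\omega$:
\[
\frac{\Delta^2}{k}Z'=(q\Delta'-2q'\Delta)\,\zeta+\Big(\frac{a-c}{2}\Delta-\Delta'\Big)B .
\]
We have $\Delta'=4qc'$, $q'=3c'/2$ and $4q^2-3\Delta=A^2+9$. Using also $b^2-a^2=2$, we find
\be
Z'=\frac{k(c^2-b^2)}{\Delta^2}\left[B\,\Omega-(A^2+9)(r+Bz)\right],
\label{Z}
\ee
where
\[
\Omega=\frac{5a+9c}{2}-\frac{a+3c}{2(c^2-b^2)} .
\]
The last fraction decreases with $c$, because $3c^2+2ac+3b^2>0$. Hence $\Omega$ increases with $c$. As a function of $z$ it decreases from $+\infty$.

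For $B>0$ the bracket in (\ref{Z}) then decreases strictly from $+\infty$. So $f_{\theta\theta}$ is positive for small $\theta>0$ and changes sign at most once.

For $B=0$, $r=1$, denote the force by $f_0>0$. Equation (\ref{Z}) gives $(f_0)_{\theta\theta}<0$, so $(f_0/\theta)_\theta<0$. In general $f=f_0\,(r+B\mu)$, where $\mu=\int_0^zzk\,dz/\int_0^zk\,dz$ is increasing. If $B\le0$, the factor $r+B\mu$ is nonincreasing, and it is positive at $z=m$. In this case $(f/\theta)_\theta<0$ along the whole solution.

\subsection{Number of turning points}

We now use a comparison argument of the type introduced by Korman, Li and Ouyang \cite{KLO}. The function $\psi=\partial_s\theta$ solves $\psi_{xx}+f_\theta\psi=0$, with $\psi(0)=0$ and $\psi_x(0)=1$. Its Wronskian with $\theta_x$ gives $(\psi/\theta_x)_x=s/\theta_x^2$. Thus $\psi/\theta_x$ increases and $\psi>0$ on $(0,1]$. Differentiating $\theta_x(\cT(s);s)=0$ we get $\psi_x(1)=f(\theta(1))\cT_s$.

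If $B\le0$, then
\[
\theta(1)\psi_x(1)=\int_0^1(f-\theta f_\theta)\psi\,dx>0,
\]
and so $\dot r>0$.

Let $B>0$ and suppose that $\cT_s=0$, so that $\psi_x(1)=0$. The functions $\psi_2=\partial_s^2\theta$ and $\theta_{xx}$ vanish at $x=0$. The operator $\partial_x^2+f_\theta$ maps them to $-f_{\theta\theta}\psi^2$ and $-f_{\theta\theta}\theta_x^2$, respectively. At $x=1$ we have $\psi_{2,x}=f\,\cT_{ss}$ and $\theta_{xxx}=0$. Multiplying by $\psi$ and integrating,
\[
\psi(1)f(\theta(1))\,\cT_{ss}=-\int_0^1f_{\theta\theta}\psi^3dx,\qquad
\int_0^1f_{\theta\theta}\psi\,\theta_x^2\,dx=0 .
\]
The second identity forces $f_{\theta\theta}$ to change sign at some $x_0\in(0,1)$. Let $\gamma$ be the value of $(\psi/\theta_x)^2$ there. Then $f_{\theta\theta}(\psi^2-\gamma\theta_x^2)<0$ on both sides of $x_0$. Subtracting $\gamma$ times the second integral from the first gives $\cT_{ss}>0$.

Every critical point of $r$ is therefore a strict minimum, and there is at most one. There is at least one, by (\ref{rsmall}) and because $r\to\infty$. At that point $m^2-Bm<r<\pi^2$, by (\ref{bounds}). With the notation
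\[
m_0=\frac{|B|+\sqrt{B^2+4\pi^2}}{2}
\]
we have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $A$ be arbitrary. If $B\le0$, then $\dot r>0$ for all $m>0$. If $B>0$, then $r$ has exactly one critical point $m_*$. It is a nondegenerate minimum, and $m_*<m_0$.}
\medskip

For $B>0$ there are thus exactly two principal solutions if $r(m_*)<r<\pi^2$, one if $r=r(m_*)$ or $r\ge\pi^2$, and none otherwise. For $B=0$ the slope $\phi_x$ obeys a Li\'enard equation, and the monotonicity also follows from Sabatini's work on period functions \cite{Sa}.

\section{Stability of the principal branch}

\subsection{Solutions of zero average}

For a Lipschitz function $g$ on $[0,m]$ we define the finite part $\langle g\rangle$ by
\[
\int_\epsilon^{m-\epsilon}g\,u^{-3/2}dz=C\epsilon^{-1/2}+\langle g\rangle+o(1).
\]
If $g$ vanishes at both ends, this is an ordinary integral. If $g$ is analytic, it is half the integral of $gu^{-3/2}$ around a loop enclosing $[0,m]$. The loop representation justifies integration by parts and differentiation in $m$.

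Let $h_0$ and $h_1$ be the solutions of $\Lambda y=0$ with end values $(1,0)$ and $(0,1)$. Let $\ell_0=1-z/m$ and $\ell_1=z/m$, and define
\[
D_{ij}=\langle\ell_ih_j\rangle,\qquad i,j=0,1 .
\]
The numbers $D_{01}$, $D_{10}$ and $\langle F\rangle$ are ordinary integrals and are positive.

Put $\alpha_0=u'(0)>0$ and $\alpha_1=-u'(m)>0$. Differentiating (\ref{lin}) in $z$ and in $m$,
\[
u'=\alpha_0h_0-\alpha_1h_1+BF,\qquad \dot u=\dot rF+\alpha_1h_1 .
\]
Integration by parts and (\ref{time}) give $\langle u'\rangle=0$, $\langle zu'\rangle=2$ and $\langle\dot u\rangle=0$. Hence
\be
\dot r=-\alpha_1\frac{D_{01}+D_{11}}{\langle F\rangle},\qquad
\dot r+B=-\alpha_0\frac{D_{00}+D_{10}}{\langle F\rangle}.
\label{rdot}
\ee
Since $\overline\phi=\int_0^mzu^{-1/2}dz$, we also have $\dot R=\frac12\langle z(\dot ru'-B\dot u)\rangle$. The terms in $F$ cancel, and (\ref{rdot}) leaves
\be
\dot R=\frac{\alpha_0\alpha_1m}{2\langle F\rangle}\det D .
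\label{Rdot}
\ee

By Theorem 1 and (\ref{sym}), $\dot r+B>0$ when $B\ge0$ and $\dot r>0$ when $B\le0$. Therefore
\be
D_{00}<-D_{10}\ \ \mbox{if}\ B\ge0,\qquad D_{11}<-D_{01}\ \ \mbox{if}\ B\le0 .
\label{diag}
\ee

\subsection{The linearized operator}

A perturbation of zero average can be written as $e^{-\sigma t}w_x$, with $w(0)=w(1)=0$. Linearizing (\ref{pde}) and integrating once, we get
\be
\cP w=\sigma w,\qquad w=w_{xx}=0\ \ \mbox{at}\ x=0,1,
\label{eig}
\ee
where
\[
\cP=\partial_x^4+A\phi_x\partial_x^3+(r+B\phi+A\phi_{xx}-3\phi_x^2)\partial_x^2+B\phi_x\partial_x .
\]
We call these boundary conditions hinged, and the conditions $w=w_x=0$ clamped.

The operator factorizes in the variable $z$. Let
\be
y=p^3w''=pw_{xx}-p_xw_x,\qquad\mbox{so that}\qquad y'=w_{xxx}-\frac{u''}{2}w_x .
\label{y}
\ee
Differentiating once more and using (\ref{lin}) and its derivative, we obtain
\be
\cP w=p\,\Lambda y .
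\label{fact}
\ee
As shown in Appendix A, this implies that $\cP$ is disconjugate: no nontrivial solution of $\cP w=0$ has four zeros in $[0,1]$, counted with multiplicity.

At an end $x=j$ we record $w$ and $w_{xx}$ in the linear function
\be
L_j(z)=w(j)+\frac{w_{xx}(j)}{\phi_{xx}(j)}\,\big(z-\phi(j)\big).
\label{L}
\ee
The hinged condition is $L_j=0$. At a distance $\epsilon$ in $z$ from that end, $w-L_j=O(\epsilon^{1/2})$ and $w'-L_j'=C\epsilon^{-1/2}+O(\epsilon^{1/2})$. Neither difference contributes to a finite part. Integrating $w''=yu^{-3/2}$ by parts therefore gives
\begin{eqnarray}
\langle(z-z_0)\,y\rangle&=&L_0(z_0)-L_1(z_0),\label{T1}\\
\langle(z-z_0)_+\,y\rangle&=&w|_{z=z_0}-L_1(z_0),\qquad 0\le z_0<m .\label{T2}
\end{eqnarray}

Suppose that $\cP w=0$ and $w(0)=w(1)=0$. By (\ref{y}) and (\ref{fact}),
\[
y=-\frac{\alpha_0}{2}w_x(0)\,h_0+\frac{\alpha_1}{2}w_x(1)\,h_1 .
\]
Equation (\ref{T1}) with $z_0=m$ and $z_0=0$ gives $w_{xx}(j)=-\alpha_j\langle\ell_jy\rangle/2$. Hence the matrix that takes $(w_x(0),w_x(1))$ to $(w_{xx}(0),w_{xx}(1))$ is
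\be
M=\frac14\,\mathrm{diag}(\alpha_0,\alpha_1)\,D\,\mathrm{diag}(\alpha_0,-\alpha_1).
\label{M}
\ee

\subsection{The spectrum}

We use a classical theorem of Krein \cite{Kr}; see also \cite{Ka,Pi}. Consider a real fourth order operator with smooth coefficients and positive leading coefficient, disconjugate on a compact interval. Its clamped eigenvalues are real, positive and algebraically simple, $0<\tau_1<\tau_2<\cdots$. The $j$th eigenfunction changes sign exactly $j-1$ times. This theorem does not cover (\ref{eig}), which may be unstable. We pass from one problem to the other by interlacing. By (\ref{sym}) we may assume $B\ge0$.

Let $w_1,w_2,w_3$ solve $\cP w=\sigma w$ with $w_j(0)=0$ and $\partial_x^iw_j(0)=\delta_{ij}$ for $i=1,2,3$. Define the entire functions
\[
\chi_{ji}(\sigma)=\left(w_j\,\partial_x^iw_3-w_3\,\partial_x^iw_j\right)\big|_{x=1},\qquad i,j=1,2 .
\]
Counted with multiplicity, the zeros of $\chi_{21}$ are the clamped eigenvalues and those of $\chi_{12}$ are the hinged ones. Let $\mathcal W$ be the Wronskian of $w_1,w_2,w_3$. Sylvester's determinant identity gives
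\be
\chi_{11}\chi_{22}-\chi_{12}\chi_{21}=w_3(1)\,\mathcal W(1).
\label{syl}
\ee
In Appendix A we show that both factors on the right are positive for $\sigma\ge0$, and that $\chi_{21}(0)>0$.

The solutions $v_j=w_3(1)w_j-w_j(1)w_3$ vanish at both ends. For $i=1,2$ they satisfy $\partial_x^iv_j(0)=w_3(1)\delta_{ij}$ and $\partial_x^iv_j(1)=-\chi_{ji}$. Computing $M$ in this basis at $\sigma=0$, we find $M_{00}=-\chi_{11}/\chi_{21}$ and $\det M=-\chi_{12}/\chi_{21}$. Comparison with (\ref{M}), (\ref{diag}) and (\ref{Rdot}) yields
\be
\chi_{11}(0)>0,\qquad \mathrm{sign}\,\chi_{12}(0)=\mathrm{sign}\det D=\mathrm{sign}\,\dot R .
\label{zero}
\ee

At $\sigma=\tau_j$, equation (\ref{syl}) gives $\chi_{11}\chi_{22}>0$, and $v_2$ is the clamped eigenfunction. It is positive near $x=0$ and changes sign $j-1$ times. Hence its second derivative at $x=1$, which is $-\chi_{22}$, has sign $(-1)^{j-1}$. So $\chi_{11}(\tau_j)$ has sign $(-1)^j$. By (\ref{zero}) the same holds for $j=0$, if we put $\tau_0=0$.

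It follows that $\chi_{11}$ has a zero $\nu_j\in(\tau_{j-1},\tau_j)$ for every $j\ge1$. There $\chi_{21}$ has sign $(-1)^{j-1}$, and (\ref{syl}) shows that $\chi_{12}(\nu_j)$ has sign $(-1)^j$.

It remains to count the zeros. Let $\Gamma_N=(N+3/4)^4\pi^4$. In Appendix B we show that, for large $N$, each of $\chi_{12}$ and $\chi_{21}$ has exactly $N$ zeros in $|\sigma|<\Gamma_N$, and that $\chi_{12}(-\Gamma_N)>0$. In particular $\nu_N<\tau_N<\Gamma_N$. The function $\chi_{12}$ changes sign in each of the $N$ intervals
\[
(-\Gamma_N,\nu_1),\quad(\nu_1,\nu_2),\quad\ldots,\quad(\nu_{N-1},\nu_N).
\]
So it has one simple zero in each of them and no other zero in the disc. Since $\nu_1>0$, the first zero has the sign of $\chi_{12}(0)$. Letting $N\to\infty$, we arrive at our main result.

\medskip\noindent{\bf Theorem 2.} {\it For all $A$, $B$ and $m>0$, the eigenvalues of (\ref{eig}) are real and algebraically simple, $\sigma_1<\sigma_2<\cdots$. They satisfy}
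\[
\sigma_2>0,\qquad \mathrm{sign}\,\sigma_1=\mathrm{sign}\,\dot R(m).
\]

In particular, no Hopf bifurcation occurs on the branch. Equation (\ref{pde}) is semilinear parabolic, so the principle of linearized stability applies (\cite{He}, Theorems 5.1.1 and 5.1.3). If $\dot R>0$, the steady state is exponentially stable in $H^3$ under perturbations of zero average. If $\dot R<0$, it is unstable. Appendix C shows that the spectral criterion is the same in a periodic box of length $2$.

\subsection{Bounds for the stable range}

Let $B\ge0$ and $\dot r\ge0$. Then (\ref{rdot}) and (\ref{diag}) give $D_{11}\le-D_{01}$ and $D_{00}<-D_{10}$, so $\det D>0$. Theorems 1 and 2, together with (\ref{sym}), now have the following consequences.

\begin{enumerate}
\item If $B=0$, the whole branch is stable.
\item If $B>0$, every solution with $m\ge m_*$ is stable, including the one at the turning point. This proves the stabilization asserted in \cite{BD}. A trial function in their principle that gives $r(m)\ge\pi^2$ is thus a proof of stability at that amplitude.
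\item For all $A$ and $B$, every solution with $m\ge m_0$ is stable.
\item For each $R>m_0^2$ there is exactly one increasing steady state of zero average, and it is stable. Indeed, for $B>0$ and $m\le m_*$ we have $R<\pi^2+Bm_0=m_0^2$, while beyond $m_*$ the function $R$ increases to infinity.
\end{enumerate}

The descending part of $r(m)$ need not be unstable. By (\ref{Rsmall}), small solutions are stable whenever $(B-\pi^2A)(B+2\pi^2A)<18\pi^4$, whatever the sign of $B$.

\section{Solutions with several cells}

The equation $J=0$ is reversible. A nonconstant steady state is therefore even about each zero of $\phi_x$, and it consists of $n$ monotone cells of equal length. Let $n\ge2$. We rescale the cells to unit length, which divides $r$ and $B$ by $n^2$. By the symmetries of Section 2, we may assume that the state is the even $2$-periodic extension of a principal solution, restricted to $[0,n]$. We look for a negative hinged eigenvalue on that interval.

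If $\det D<0$, then $\sigma_1<0$, and the odd periodic extension of its eigenfunction suffices. Assume from now on that $\det D\ge0$. Then $D_{00}D_{11}>0$, and by (\ref{diag}) both entries are negative.

\subsection{Two positive operators}

For $g\in C[0,1]$ let $v=K_0g$ be the solution of
\[
\cP v=-g,\qquad v_x(0)=v_{xxx}(0)=0,\qquad v(1)=v_{xx}(1)=0 .
\]
By (\ref{y}) and (\ref{fact}), the function $Y=-p^3v''$ solves $\Lambda Y=g/p$ with $Y(0)=Y'(0)=0$. Thus
\[
Y(z)=\int_0^zh(z-\xi)\,\frac{g}{p}\,d\xi .
\]
For $g=0$ this gives $v=0$, by (\ref{T2}). So $K_0$ is well defined, and it is compact.

Let $g\ge0$ be nonzero. Since $\log h$ is concave, $Y/h$ is nondecreasing. Hence $0\le Y\le Y(m)h_1$, with $Y(m)>0$. For $0\le z_0<m$ it follows that
\[
(z-z_0)_+Y\le(m-z_0)\,Y(m)\,\ell_1h_1,
\]
with equality at both ends. The finite part of the difference is an ordinary integral, so (\ref{T2}) gives
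\be
v|_{z=z_0}\ge(m-z_0)\,Y(m)\,|D_{11}|>0 .
\label{pos}
\ee
Write $L_0[v]$ for the function (\ref{L}) belonging to $v$. Its value at $0$ is $v(0)>0$. By (\ref{T1}), its value at $m$ is $\langle(m-z)Y\rangle>0$. So $L_0[v]$ is positive on $[0,m]$.

Inequality (\ref{pos}) with $g=m-z$ shows that $K_0$ has spectral radius $\rho_0>0$. By the Krein--Rutman theorem, $K_0e_0=\rho_0e_0$ for some nonzero $e_0$ with $0\le e_0\le1$.

Exchanging the two ends and using $D_{00}<0$, we obtain $K_1$, $\rho_1$ and $e_1$ with the corresponding properties. The function $e_1$ is hinged at $0$ and extends evenly about $1$. It is a hinged eigenfunction on $[0,2]$ with $\sigma=-1/\rho_1$. This settles the case $n=2$.

\subsection{Construction of the unstable mode}

Let $n\ge3$, $\rho=\max(\rho_0,\rho_1)$ and $0\le\lambda<1/\rho$. For a linear function $L$, the function $L(\phi)$ is annihilated by $\cP$ and is even about every integer. Hence
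\[
w=(1-\lambda K_0)^{-1}L(\phi)
\]
is the unique solution of $\cP w=-\lambda w$ that is even about $0$ and has $L_1[w]=L$. Define
\[
S_0L=L_0[w]=L+\lambda L_0[K_0w],
\]
and define $S_1$ in the same way with the ends exchanged. Both maps are injective, because a solution that is even about $j$ and has $L_j=0$ vanishes identically.

In the basis $\ell_0,\ell_1$, the matrices $S_0$ and $S_1$ depend continuously on $\lambda$. They equal the identity at $\lambda=0$, and by Section 5.1 they dominate it entry by entry. Choose $i$ with $\rho_i=\rho$. The Neumann series gives $(1-\lambda K_i)^{-1}1\ge e_i/(1-\lambda\rho)$, and so
\[
S_i1\ge\frac{\lambda\rho}{1-\lambda\rho}\,L_i[e_i].
\]
Both row sums of $S_i$ thus diverge as $\lambda\to1/\rho$. The Perron eigenvalue of $S_0S_1$ then moves continuously from $1$ to $\infty$. For some $\lambda\in(0,1/\rho)$ and some $L\ne0$ we must have
\[
\cos^2(\pi/n)\,S_0S_1L=L .
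\]

Let $w$ be any solution of $\cP w=-\lambda w$ on the line, and define $L_j$ by (\ref{L}) at every integer. The solution $w(x)+w(2j-x)$ is even about $j$. Therefore
\be
S_j(L_{j+1}+L_{j-1})=2L_j,
\label{rec}
\ee
where the index of $S$ is taken modulo $2$. This recurrence determines all the $L_j$ from $L_0$ and $L_1$. One solution of it is
\[
L_j=\sin(j\pi/n)\times\left\{\begin{array}{ll}L&\mbox{for $j$ even,}\\ \cos(\pi/n)\,S_1L&\mbox{for $j$ odd.}\end{array}\right.
\]
Since $-\lambda<0\le\sigma_1$, the number $-\lambda$ is not an eigenvalue of (\ref{eig}). So there is a solution $w$ with these values of $L_0$ and $L_1$, and it is nonzero. By (\ref{rec}) it has $L_0=L_n=0$, and it is the required eigenfunction.

\medskip\noindent{\bf Theorem 3.} {\it For all $r$, $A$ and $B$, every nonmonotone steady state of (\ref{pde}) has a real negative eigenvalue $\sigma$, and is unstable.}

\section{Summary}

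The principal branch $r(m)$ is increasing for $B\le0$ and has exactly one turning point for $B>0$. A nonconstant steady state of (\ref{pde}) is linearly exponentially stable if and only if it is monotone and $\dot R>0$. This condition holds at every amplitude above $(|B|+\sqrt{B^2+4\pi^2})/2$, independently of $A$.

We have not counted the folds of the zero average curve $R(m)$. They all lie below that amplitude, and by analyticity they are finite in number. Whether there can be more than one remains open.

\appendix
\section{}

In this appendix we prove that $\cP$ is disconjugate and obtain the signs used with (\ref{syl}).

Let $\cP w=0$, with $w\not\equiv0$. By (\ref{fact}), either $y\equiv0$ or $y$ has at most one zero in $[0,m]$, counted with multiplicity. If $y\equiv0$, then $w$ is linear in $\phi$ and has at most two zeros in $x$, counted with multiplicity.

Otherwise, suppose that $w$ has four zeros. By (\ref{y}), a multiple zero at an end is a zero of $y$. At a triple zero, moreover, $w'=w_x/p$ tends to $0$. Let $e$ be the number of ends at which $w$ has a multiple zero. As a function of $z$, $w$ then has at least $4-e$ zeros. By Rolle's theorem $w''$ has at least $2-e$ zeros in $(0,m)$. Hence $y$ has at least two zeros in $[0,m]$, a contradiction.

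Let $G(x,\xi)$ be the solution of $\cP w=0$ with a triple zero at $\xi$ and unit third derivative there. By disconjugacy it has the sign of $x-\xi$. The equation
\[
w_3(x)=G(x,0)+\sigma\int_0^xG(x,\xi)\,w_3(\xi)\,d\xi
\]
shows that $w_3(1)>0$ for $\sigma\ge0$. The same argument from the other end shows that a nontrivial solution with a triple zero at $1$ cannot vanish at $0$. Thus $\mathcal W(1)\ne0$ for $\sigma\ge0$.

At $\sigma=0$, the functions $\mathcal W$ and $w_2w_{3,x}-w_3w_{2,x}$ have no zeros in $(0,1]$, again by disconjugacy. Near $0$ they behave like $x^3/6$ and $x^4/12$. Hence $\chi_{21}(0)>0$, and by continuity $\mathcal W(1)>0$ for all $\sigma\ge0$.

\section{}

In this appendix we count the eigenvalues in $|\sigma|<\Gamma_N$. Consider the family
\[
\cP_\epsilon=\partial_x^4+\epsilon(\cP-\partial_x^4),\qquad0\le\epsilon\le1 .
\]
The substitution $w=e^{-\epsilon A\phi/4}v$ removes the third derivative. It preserves both the hinged and the clamped conditions, because $\phi_x$ vanishes at the ends. We are left with $H+Q_\epsilon$, where $H=\partial_x^4$ and $Q_\epsilon$ is of second order, with coefficients bounded uniformly in $\epsilon$.

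With either set of conditions $H$ is self-adjoint and positive, and $\|Q_\epsilon v\|\le C\|H^{1/2}v\|$ in $L^2$. Its eigenvalues are $\kappa_j^4$, $j\ge1$. In the hinged case $\kappa_j=j\pi$, and in the clamped case $\kappa_j=(j+1/2)\pi+o(1)$. On the circle $|\sigma|=\Gamma_N$ we therefore have
\[
\|Q_\epsilon(H-\sigma)^{-1}\|\le C\sup_j\frac{\kappa_j^2}{|\kappa_j^4-\Gamma_N|}=O(1/N).
\]
For large $N$, no eigenvalue meets the circle for any $\epsilon$. So the number of zeros of $\chi_{12}$ and of $\chi_{21}$ inside it, and the sign of $\chi_{12}(-\Gamma_N)$, are the same as for $\epsilon=0$. In that case each function has $N$ zeros inside. Also $\chi_{12}(0)=1$, and $\chi_{12}$ has no negative zeros.

\section{}

In this appendix we consider the principal solution in a periodic box of length $2$. Even perturbations are covered by Theorem 2. For odd ones, $w$ is even about $0$ and $1$ and is defined up to a constant. By (\ref{y}), $y=y'=0$ at both ends.

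For $\epsilon\ge0$ put $p_\epsilon=\sqrt{u+\epsilon}$. Given a linear function $L$, consider the system
\[
Y(z)=\int_0^zh(z-\xi)\frac{w}{p_\epsilon}\,d\xi,\qquad
w(z)=L(z)+\sigma\int_0^z(z-\xi)\frac{Y}{p_\epsilon^3}\,d\xi .
\]
Uniformly in $\epsilon$ we have $|Y(\xi)|\le C\xi^{3/2}\max_{[0,\xi]}|w|$ and $(z-\xi)\xi^{3/2}p_\epsilon^{-3}\le C(m-\xi)^{-1/2}$. The Volterra series therefore converges uniformly for bounded $\sigma$. Let $d_\epsilon(\sigma)$ be the determinant of the map $L\mapsto(Y(m),Y'(m))$. It is entire, and by dominated convergence it tends to $d_0$ locally uniformly.

For $\epsilon>0$, the zeros of $d_\epsilon$ are clamped eigenvalues of the disconjugate operator $p_\epsilon^3\,\partial_z^2\,p_\epsilon\Lambda$. They are positive by Krein's theorem. Moreover $d_0(0)\ne0$. Otherwise some $L\ne0$ would be orthogonal, with weight $1/p$, to both functions $e^{(a\pm b)z}$. This is impossible, since some combination of them has the same sign as $L$ throughout $(0,m)$. By Hurwitz's theorem, all the zeros of $d_0$ are positive.

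Every nonzero eigenvalue of an odd perturbation is a zero of $d_0$, as one sees by setting $y=\sigma Y$. Finally, $d_0(0)\ne0$ means that $\cP w=L(\phi)$ has a solution even about both ends only if $L=0$. In that case $y=0$ and $w$ is linear in $\phi$. So $\sigma=0$ is algebraically simple among odd perturbations, and it belongs to the translation mode $\phi_x$.

\end{document}
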